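\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\title[Permutability and dressing]{Isothermic surfaces: permutability by
interpolation\\ and dressing by linear factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cl}{C\ell}
\newcommand{\fh}{\hat{f}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\section*{Introduction}

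\subsection*{Manifesto}

Burstall's account \cite{Bur06} of isothermic surfaces in $\R^n$ has a
classical half and a loop group half, and each is built around a
theorem. The first is Bianchi permutability for Darboux transforms,
with its cross-ratio formula and its consequences for Christoffel
transforms and cubes \cite[Theorems 2.19, 2.20, 2.22]{Bur06}. The
second says that simple factors act on isothermic surfaces by Darboux
transforms \cite[Theorems 4.12, 4.14]{Bur06}.

In this note I prove both, for every $n$ and for parameters of either
sign, directly from the definitions. Permutability comes down to the
fact that a quadratic polynomial is determined by its roots and its
leading coefficient. The dressing theorem comes down to a single
relation between $2\times2$ matrices. The two proofs are independent,
and neither quotes a result of \cite{Bur06}.

\subsection*{Background}

\subsubsection*{Permutability}

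In $\R^3$, the theorem is due to Bianchi \cite{Bia05} and the
cross-ratio to Demoulin \cite{Dem10}. Hertrich-Jeromin--Pedit
\cite{HerPed97} described Darboux transforms by a Riccati equation and
treated $\R^4$. Burstall \cite{Bur06} and Schief \cite{Sch01} treated
$\R^n$. There are two proofs in \cite{Bur06}. One substitutes a
formula for the fourth surface into the Riccati equation, a long
computation that is set as an exercise. The other deduces
permutability from the dressing theorem by complex analysis.

The shortest proof I know in the literature is the gauge-theoretic one
of Burstall--Donaldson--Pedit--Pinkall \cite{BurDonPedPin11}, presented
in \cite[\S2.7]{Bur17}; a quaternionic counterpart is stated in
\cite[\S2]{ChoLesOga22}. Its final step is brief, but it needs
preparation. One attaches to each isothermic surface a pencil of flat
connections, identifies Darboux transforms with parallel null line
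bundles, and proves that the pencils of a surface and its transform
differ by an explicit rational gauge transformation. The symmetries of
the cross-ratio then finish the job.

\subsubsection*{Dressing}

Simple factors come from the work of Terng--Uhlenbeck \cite{TerUhl00}.
In \cite{Bur06}, their action is found by analysing the poles of a
product of loops. The resulting projections are then translated into
Clifford matrices and a linear system is converted into the Riccati
equation. A related treatment is in \cite{BruDuPar02}.

\subsection*{Overview}

Here is the idea. If $f+g$ is a Darboux transform of $f$ with parameter
$r$, then $g^{-1}$ solves an equation which is quadratic in $g^{-1}$
and linear in $r$. Given two solutions, with parameters $r_1$ and
$r_2$, interpolate linearly in $r$ between them. The failure of the
interpolant to solve the equation is a quadratic polynomial in $r$ with
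roots $r_1,r_2$, and so is known exactly. Its value at $r=0$ is the
permutability theorem. No connections, gauge transformations or light
cone are needed, and the cross-ratio is an output of the argument.

The formula that results for the fourth surface is not new: it is the
\emph{three-leg form} of the cross-ratio equation, see Bobenko--Suris
\cite{BobSur02}, where the consistency of that equation on a cube is
also proved over an associative algebra. The closest computation I know
is that of Takeshita--Yasumoto \cite[\S3]{TakYas26}. They quote the
permutability theorem, differentiate the three-leg form for the
meromorphic Gauss maps of minimal surfaces, and obtain the commutative
case of \eqref{eq:key} below. I have not found the argument by a
quadratic polynomial elsewhere.

For dressing, we write a simple factor as conjugation by a Clifford
matrix $1-\lambda X$. Darboux matrices that are linear in $\lambda$ and
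take values in a Clifford algebra are due to Cie\'sli\'nski
\cite{Cie97} and Biernacki--Cie\'sli\'nski \cite{BieCie01}, and the form
$\d\psi\,X=X\,\d\hat\psi$ that the Riccati equation then takes is an
instance of the B\"acklund equation in \cite[\S3.1]{DimMul18}. What is
added here is that one relation, \eqref{eq:kill}, yields both the loop
group factorisation and the Riccati equation.

\subsection*{Road Map}

Section~\ref{sec:perm} proves permutability and the cube theorem.
Section~\ref{sec:dress} proves the dressing theorem.
Section~\ref{sec:coda} records two by-products.

\section{Darboux transforms and Bianchi permutability}
\label{sec:perm}

\subsection{The Riccati equation}
\label{sec:riccati}

We multiply vectors of $\R^n$ in the Clifford algebra $\Cl_n$, where
$xy+yx=-2(x,y)$. A non-zero vector $x$ has inverse $-x/|x|^2$, and
$y\mapsto xyx=|x|^2y-2(x,y)x$ is a symmetric similarity of $\R^n$. We
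shall often use
\begin{equation}
\label{eq:inv}
y^{-1}-x^{-1}=y^{-1}(x-y)x^{-1}=x^{-1}(x-y)y^{-1}.
\end{equation}

Let $M$ be a connected Riemann surface with a non-zero holomorphic
quadratic differential $Q$. The definitions that follow are those of
\cite[\S2.2]{Bur06}.

\begin{defn}
A conformal immersion $f:M\to\R^n$ is \emph{isothermic}, with
\emph{Christoffel transform} $f^c:M\to\R^n$, if
\[
\d f\wedge\d f^c=0,\qquad(\d f,\d f^c)^{2,0}=Q.
\]
For $r\in\R^\times$, a map $\fh=f+g$ with $g:M\to\R^n\setminus\{0\}$ is
a \emph{Darboux transform} of $f$ with parameter $r$, written
$\fh=\D_rf$, if
\begin{equation}
\label{eq:darboux}
\d\fh=r\,g\,\d f^c\,g.
\end{equation}
\end{defn}

Reversing products shows that $\d f^c\wedge\d f=0$ also. Neither $\d f$
nor $\d f^c$ vanishes on an open set, since $Q$ does not.

For \emph{any} map of the form $\fh=f+u^{-1}$, we have
\begin{equation}
\label{eq:any}
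u\,\d\fh\,u=u\,\d f\,u-\d u.
\end{equation}
So, in terms of $u=g^{-1}$, equation \eqref{eq:darboux} reads
\begin{equation}
\label{eq:riccati}
\d u=u\,\d f\,u-r\,\d f^c.
\end{equation}
Put $\fh^c=f^c+(rg)^{-1}=f^c+u/r$. Then \eqref{eq:riccati} says that
\begin{equation}
\label{eq:dual}
\d\fh^c=r^{-1}u\,\d f\,u,
\end{equation}
that is, $\fh^c=\D_rf^c$. From \eqref{eq:darboux} and \eqref{eq:dual},
\[
\d\fh\wedge\d\fh^c=g\,\d f^c\wedge\d f\,g^{-1}=0,\qquad
(\d\fh,\d\fh^c)=(\d f^c,\d f).
\]
Thus $\fh^c$ is a Christoffel transform of $\fh$ for the same $Q$, and
we always equip $\fh$ with this one. As usual, $\fh$ is allowed to
branch where $f^c$ does. The construction is symmetric in $f$ and
$f^c$.

\subsection{Bianchi quadrilaterals}

The cross-ratio of four points of $\R^n$ is
\[
C(v_0,v_1,v_2,v_3)=(v_0-v_1)(v_1-v_2)^{-1}(v_2-v_3)(v_3-v_0)^{-1}\in\Cl_n.
\]
Lines count as circles.

\begin{thm}
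\label{th:perm}
Let $f_1=\D_{r_1}f$ and $f_2=\D_{r_2}f$ with $r_1\neq r_2$, and put
$a_i=1/r_i$. The maps
\begin{equation}
\label{eq:fourth}
\fh=f+(a_1-a_2)(f_1^c-f_2^c)^{-1},\qquad
\fh^c=f^c+(a_1-a_2)(f_1-f_2)^{-1}
\end{equation}
are defined on a dense open subset of $M$, and there:
\begin{enumerate}
\item $\fh$ is isothermic and $\fh=\D_{r_2}f_1=\D_{r_1}f_2$;
\item $f,f_1,\fh,f_2$ are pointwise concircular, with
$C(f,f_1,\fh,f_2)=r_2/r_1$;
\item both descriptions in \textup{(1)} equip $\fh$ with the
Christoffel transform $\fh^c$, and \textup{(1)} and \textup{(2)} also
hold for $f^c,f_1^c,\fh^c,f_2^c$.
\end{enumerate}
\end{thm}

Four surfaces related as in (1) and (2) form a \emph{Bianchi
quadrilateral}.

\begin{proof}
Put $u_i=(f_i-f)^{-1}$ and define $u,w:M\to\R^n$ by linear
interpolation:
\[
u_i=u+r_iw,\qquad i=1,2.
\]
Then $f_1^c-f_2^c=(a_1-a_2)u$, so that $\fh=f+u^{-1}$, and the maps
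\eqref{eq:fourth} are both defined exactly where $u$ and $w$ are
non-zero.

(1) Consider the polynomial in $r$, with $1$-forms as coefficients,
\[
P(r)=\d(u+rw)-(u+rw)\,\d f\,(u+rw)+r\,\d f^c.
\]
It vanishes at $r_1$ and $r_2$ by \eqref{eq:riccati}, and its $r^2$
coefficient is $-w\,\d f\,w$. Hence
\[
P(r)=-(r-r_1)(r-r_2)\,w\,\d f\,w.
\]
Set $r=0$ and use \eqref{eq:any} to get
\begin{equation}
\label{eq:key}
\d\fh=r_1r_2\,u^{-1}w\,\d f\,w\,u^{-1}.
\end{equation}
In particular, $\fh$ is a conformal immersion. Now \eqref{eq:inv} gives
\begin{equation}
\label{eq:edge}
\fh-f_i=r_i\,u^{-1}w\,u_i^{-1}=r_i\,u_i^{-1}w\,u^{-1},
\end{equation}
while $\d f_1^c=r_1^{-1}u_1\,\d f\,u_1$ by \eqref{eq:dual}. So
\eqref{eq:key} is the same as
\[
\d\fh=r_2\,(\fh-f_1)\,\d f_1^c\,(\fh-f_1).
\]
Thus $\fh=\D_{r_2}f_1$ and, by symmetry, $\fh=\D_{r_1}f_2$. It is
isothermic by Section~\ref{sec:riccati}.

(2) The M\"obius transformation $x\mapsto(x-f)^{-1}$ sends
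$f,f_1,\fh,f_2$ to the collinear points $\infty$, $u+r_1w$, $u$,
$u+r_2w$. By \eqref{eq:edge},
\[
C(f,f_1,\fh,f_2)=u_1^{-1}(\fh-f_1)^{-1}(\fh-f_2)\,u_2
=(r_1^{-1}w^{-1}u)(r_2u^{-1}w)=r_2/r_1.
\]

(3) By \eqref{eq:edge}, the Christoffel transform of
$\fh=\D_{r_2}f_1$ is
\[
f^c+\frac{u_1}{r_1}+\frac{u_1w^{-1}u}{r_1r_2}
=f^c+\frac{u_1w^{-1}u_2}{r_1r_2}.
\]
This is $\fh^c$, because $f_1-f_2=(r_2-r_1)u_2^{-1}w\,u_1^{-1}$ by
\eqref{eq:inv}. The formula for $\fh^c$ is symmetric in the indices, so
$\D_{r_1}f_2$ gives the same answer. For the last assertion, exchange
$f$ and $f^c$: this exchanges the two formulae \eqref{eq:fourth}.

It remains to check density. If $f_1=f_2$ on an open set then
\eqref{eq:darboux} gives $(r_1-r_2)\d f^c=0$ there, which is
impossible. Dually, $f_1^c=f_2^c$ on no open set.
\end{proof}

\begin{rem}
The omitted points are the usual singularities of a Darboux transform.
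Indeed, $\fh=f+u^{-1}$ is a smooth map of all of $M$ into
$\R^n\cup\{\infty\}$, which equals $\infty$ where $u=0$ and meets $f_1$
and $f_2$ where $w=0$.

The case $r_1=r_2$ is trivial. Equation \eqref{eq:dual} shows that
$f=\D_{r_i}f_i$, with Christoffel transform $f^c$, so we may take
$\fh=f$, and $C(f,f_1,f,f_2)=1$.
\end{rem}

\subsection{Bianchi cubes}

Now take three Darboux transforms $f_i=\D_{r_i}f$ with distinct
parameters and let $f_{ij}$ complete the quadrilateral on $f,f_i,f_j$.
For $\{i,j,k\}=\{1,2,3\}$, the surfaces $f_{ij}$ and $f_{ik}$ are
Darboux transforms of $f_i$, so Theorem~\ref{th:perm} completes
$f_i,f_{ij},f_{ik}$ by a surface $z_i$. All of these are defined on a
dense open set.

\begin{thm}
\label{th:cube}
$z_1=z_2=z_3$. Thus $(f_3,f_{13},z_3,f_{23})$ is a Bianchi
quadrilateral whose vertices are Darboux transforms, with parameter
$r_3$, of those of $(f,f_1,f_{12},f_2)$.
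\end{thm}

\begin{proof}
Put $b_1=a_2-a_3$, $b_2=a_3-a_1$, $b_3=a_1-a_2$ and $S=\sum b_if_i$.
Since $\sum b_i=0$,
\[
S=-b_2(f_1-f_2)-b_3(f_1-f_3)=b_1(f_1-f_3)+b_2(f_2-f_3).
\]
By \eqref{eq:fourth},
\[
f_{12}^c-f_{13}^c=b_3(f_1-f_2)^{-1}+b_2(f_1-f_3)^{-1}
=-(f_1-f_2)^{-1}S(f_1-f_3)^{-1},
\]
and so, by \eqref{eq:fourth} again,
\[
z_1=f_1-b_1(f_1-f_3)S^{-1}(f_1-f_2).
\]
Exchanging the indices $1$ and $2$ replaces $b_1,S$ by $-b_2,-S$ and
gives $z_2$. Therefore
\[
z_1-z_2=\bigl(S-b_1(f_1-f_3)-b_2(f_2-f_3)\bigr)S^{-1}(f_1-f_2)=0.
\]
Relabelling gives $z_1=z_3$.
\end{proof}

Exchanging $f$ and $f^c$ shows that the Christoffel transforms of the
$z_i$ agree as well.

\section{Loop groups and Darboux transforms}
\label{sec:dress}

\subsection{Extended frames and the dressing action}

We first recall from \cite[\S4]{Bur06} the objects that the dressing
theorem is about. From now on, $M$ is simply connected with base-point
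$o$.

Let $\A$ be the algebra of $2\times2$ matrices over $\Cl_n\otimes\C$.
We realise $\C^{n+2}=\R^{n+1,1}\otimes\C$ as the space of matrices
\[
y=\begin{pmatrix}x&s\\t&-x\end{pmatrix},\qquad x\in\C^n,\ s,t\in\C,
\]
with $(y,y)=-y^2=(x,x)-st$. Orthogonal vectors then anti-commute. Write
$\Ad(B)y=ByB^{-1}$, and let $\rho=\Ad J$, where $J=\diag(1,-1)$. The
space $\p$ of off-diagonal matrices with entries in $\R^n$ embeds in
$\mathfrak{o}(n+1,1)$ by commutators:
\[
\left[\begin{pmatrix}0&a\\b&0\end{pmatrix},
\begin{pmatrix}x&s\\t&-x\end{pmatrix}\right]=
\begin{pmatrix}ta-sb&2(a,x)\\-2(b,x)&sb-ta\end{pmatrix}.
\]

We consider \emph{loops}: meromorphic maps $\gamma$ from $\C$ to
$\mathrm{O}(n+2,\C)$ with
\begin{equation}
\label{eq:sym}
\rho\,\gamma(\lambda)\rho=\gamma(-\lambda),\qquad
\overline{\gamma(\lambda)}=\gamma(\bar\lambda).
\end{equation}
Let $\G^+$ be the group of entire loops with $\gamma(0)=1$ and $\G^-$
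the group of rational loops that are holomorphic at $\infty$. By
Liouville's theorem, $\G^+\cap\G^-=\{1\}$.

An isothermic surface and its Christoffel transform make up a map
\[
\psi=\begin{pmatrix}0&f\\f^c&0\end{pmatrix}:M\to\p
\]
with $\d\psi\wedge\d\psi=0$. So there is a unique
$F_\lambda:M\to\A^\times$, entire in $\lambda$, with
\[
\d F_\lambda=\lambda F_\lambda\,\d\psi,\qquad F_\lambda(o)=1.
\]
Uniqueness gives $F_0=1$, $JF_\lambda J=F_{-\lambda}$ and
$\overline{F_\lambda}=F_{\bar\lambda}$. Since $\ad\d\psi$ preserves
$\C^{n+2}$, so does $\Phi_\lambda=\Ad F_\lambda$. The resulting map
$\Phi:M\to\G^+$ is the \emph{based extended flat frame} of $\psi$.

Now let $p\in\G^-$ with $p(0)=1$. At each point of $M$, there is at most
one factorisation
\begin{equation}
\label{eq:fact}
p\,\Phi=\hat\Phi\,\hat p,\qquad\hat\Phi\in\G^+,\ \hat p\in\G^-.
\end{equation}
Where it exists, the \emph{dressing action} is defined by
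$p\#\Phi=\hat\Phi$ and $p\#\psi=\psi(o)+\hat\Phi'(0)-p'(0)$, where a
prime means $\partial/\partial\lambda$. The equation for $F$ gives
$\Phi'(0)=\psi-\psi(o)$, so that
\begin{equation}
\label{eq:action}
p\#\psi=\psi-\hat p'(0).
\end{equation}

\subsection{Simple factors}

Fix $\alpha\in\C$ with $r=\alpha^2\in\R^\times$. Call a null line
$L\subset\C^{n+2}$ \emph{admissible} if $\bar L=L$ when $r>0$, or
$\bar L=\rho L$ when $r<0$. For admissible $L$ with $\rho L\neq L$, the
\emph{simple factor} $p_{\alpha,L}\in\G^-$ is
\[
p_{\alpha,L}(\lambda)=\frac{\alpha-\lambda}{\alpha+\lambda}\pi_++\pi_0
+\frac{\alpha+\lambda}{\alpha-\lambda}\pi_-,
\]
where $\pi_+,\pi_0,\pi_-$ are the projections onto the summands $L$,
$(L\oplus\rho L)^\perp$, $\rho L$.

A null line with $t\neq0$ is spanned by
\[
\omega=\begin{pmatrix}h&-h^2\\1&-h\end{pmatrix}
=\begin{pmatrix}h\\1\end{pmatrix}\begin{pmatrix}1&-h\end{pmatrix}
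\]
for some $h\in\C^n$. It is admissible exactly when $h=\alpha g$ with
$g\in\R^n$, and we then call it $L(g)$. On an admissible line with
$t=0$, the entry $x$ is null and a multiple of a real vector, so $x=0$.
We call this last line $L(\infty)$. Note that $\rho L(g)=L(-g)$, so the
simple factors correspond to $g\neq0,\infty$.

For such a $g$, put
\[
X=\begin{pmatrix}0&g\\(rg)^{-1}&0\end{pmatrix}\in\p,
\qquad\text{so that}\qquad
\alpha X=\begin{pmatrix}0&h\\h^{-1}&0\end{pmatrix}.
\]
Multiplying out, we find $(1-\lambda X)(1+\lambda X)=1-\lambda^2/r$ and
\begin{equation}
\label{eq:omega}
\alpha X\omega=\omega,\qquad\omega(1+\alpha X)=0,\qquad
1-\alpha X=\begin{pmatrix}0&1\\0&-h^{-1}\end{pmatrix}\omega.
\end{equation}

\begin{lem}
\label{th:linear}
$p_{\alpha,L(g)}(\lambda)=\Ad(1-\lambda X)=\Ad(1+\lambda X)^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq:omega}, $\Ad(1-\lambda X)$ multiplies $\omega$ by
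$(\alpha-\lambda)/(\alpha+\lambda)$. Since $JXJ=-X$, it multiplies
$\rho\omega$ by the reciprocal. Finally,
\[
\alpha X=\begin{pmatrix}h&0\\0&-h\end{pmatrix}
\begin{pmatrix}0&1\\-h^{-2}&0\end{pmatrix}
\]
is a product of multiples of $\omega+\rho\omega$ and
$\omega-\rho\omega$, so $X$ commutes with every vector orthogonal to
$\omega$ and $\rho\omega$.
\end{proof}

\subsection{Simple factors act by Darboux transforms}

Fix $v\in\R^n\setminus\{f(o)\}$ and let $L=L(v-f(o))$. Every simple
factor with poles $\pm\alpha$ is $p_{\alpha,L}$ for one such $v$. By
\eqref{eq:sym}, the line $\Phi_\alpha^{-1}L$ is admissible at each point
of $M$, so
\[
\Phi_\alpha^{-1}L=L(g)
\]
defines a smooth map $g:M\to\R^n\cup\{\infty\}$ with $g(o)=v-f(o)$.

\begin{thm}
\label{th:dress}
The dressing of $\psi$ by $p=p_{\alpha,L}$ is defined exactly where
$g\neq0,\infty$. There, $p\#\Phi=p\,\Phi\,p_{\alpha,L(g)}^{-1}$ and
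\[
p\#\psi=\begin{pmatrix}0&\fh\\\fh^c&0\end{pmatrix},
\]
where $\fh=f+g$ is the Darboux transform $\D_{\alpha^2}f$ with
$\fh(o)=v$, and $\fh^c=f^c+(\alpha^2g)^{-1}$ is its Christoffel
transform.
\end{thm}

\begin{proof}
Work first where $g\neq0,\infty$. Let $\omega,X$ be attached to $g$ as
above, with values $\omega_o,X_o$ at $o$. By the definition of $g$,
$F_\alpha\omega$ is a non-zero scalar multiple of $\omega_oF_\alpha$. So
\eqref{eq:omega} gives
\begin{equation}
\label{eq:kill}
\omega_oF_\alpha(1+\alpha X)=0
\end{equation}
and, in the same way, $\omega F_\alpha^{-1}(1+\alpha X_o)=0$.

\emph{The factorisation.} Put
$\hat F_\lambda=(1+\lambda X_o)^{-1}F_\lambda(1+\lambda X)$. Then
\[
\hat F_\lambda=\frac{(1-\lambda X_o)F_\lambda(1+\lambda X)}{1-\lambda^2/r},
\qquad
\hat F_\lambda^{-1}=
\frac{(1-\lambda X)F_\lambda^{-1}(1+\lambda X_o)}{1-\lambda^2/r}.
\]
Both numerators vanish at $\lambda=\alpha$, by the two relations just
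found and the last identity of \eqref{eq:omega}. Conjugating by $J$
shows that they vanish at $-\alpha$ too. Hence $\Ad\hat F$ is entire.
By Lemma~\ref{th:linear}, it equals $p\,\Phi\,\hat p^{-1}$ with
$\hat p=p_{\alpha,L(g)}$. So it lies in $\G^+$ and we have the
factorisation \eqref{eq:fact}. Moreover, $\hat p'(0)=-X$, so
\eqref{eq:action} gives $p\#\psi=\psi+X$. This is the stated matrix,
which we call $\hat\psi$.

\emph{The Riccati equation.} With $E=\d\psi\,X-X\,\d\hat\psi$, we have
\[
\d\bigl(F_\alpha(1+\alpha X)\bigr)
=\alpha F_\alpha(1+\alpha X)\,\d\hat\psi+\alpha^2F_\alpha E.
\]
So differentiating \eqref{eq:kill} gives $\omega_oF_\alpha E=0$, that
is, $\omega E=0$. But $E$ is diagonal and the bottom row of $\omega$ has
invertible entries, so $E=0$. The lower entry of $E$ is
$\d f^c\,g-(rg)^{-1}\d\fh$, and its vanishing is \eqref{eq:darboux}.

\emph{The remaining points.} Suppose that \eqref{eq:fact} holds at a
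point where $g$ is $0$ or $\infty$. Then $\ell=\Phi_\alpha^{-1}L$ is
$\rho$-stable, so $\ell=\Phi_{-\alpha}^{-1}\rho L$ also. For
$y\in\ell^\perp$, this gives
$\pi_-\Phi_\alpha y=\pi_+\Phi_{-\alpha}y=0$. Hence
$\hat p\,y=\hat\Phi^{-1}p\,\Phi y$ has no poles on the Riemann sphere
and is constant. Now an orthogonal map $T$ that is the identity on
$\ell^\perp$ is the identity: for null $y\notin\ell^\perp$, we have
$Ty-y\in\ell$, and the nullity of $Ty$ forces $Ty=y$. So $\hat p$ is
constant and $p=\hat\Phi\,\hat p\,\Phi^{-1}$ is entire, which is false.
\end{proof}

\section{Coda}
\label{sec:coda}

\subsection{Other algebras}

The derivation of \eqref{eq:key} and \eqref{eq:edge} uses neither the
Clifford relations nor the dimension of $M$. It therefore proves
permutability for equation \eqref{eq:darboux} with values in any
finite-dimensional real associative algebra with unit, wherever the
inverses involved exist. In particular, it applies to surfaces in
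$\R^{p,q}$ and to the polarised curves of \cite{BurHerMulRos}.

\subsection{Equal parameters}

The polynomial $P$ may also have a double root. Let $u_1$ solve
\eqref{eq:riccati} with parameter $r_1$ and let $w$ solve the linearised
equation
\[
\d w=w\,\d f\,u_1+u_1\,\d f\,w-\d f^c.
\]
For example, $w$ could be the $r$-derivative of a family of solutions of
\eqref{eq:riccati} through $u_1$. With $u=u_1-r_1w$, we have
$P(r_1)=P'(r_1)=0$. The proof of Theorem~\ref{th:perm}(1) then applies
with $r_2=r_1$ and shows that $f+u^{-1}=\D_{r_1}f_1$ wherever $u$ and
$w$ are non-zero. This is a version, in any co-dimension, of the
two-step Darboux transforms found in $S^4$ by Cho--Leschke--Ogata
\cite{ChoLesOga22}.

\end{document}
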